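\documentclass[11pt, a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Integral representation of valuations]{A short proof of the integral representation of valuations on Banach lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Continuous valuations on an order continuous Banach lattice of functions over a $\sigma$-finite measure space are integrals of Carath\'eodory functions, and conversely. We give a short proof of this theorem of Drewnowski--Orlicz and Tradacete--Villanueva, using only the Radon--Nikodym and dominated convergence theorems. We also shorten the proof that valuations are bounded on norm-bounded sets in non-atomic lattices with a lower $q$-estimate.
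\end{abstract}

\maketitle

\section{Introduction}

A real function $V$ on a lattice of functions is called a valuation when
\begin{equation}\label{e:val}
V(f\vee g)+V(f\wedge g)=V(f)+V(g)
\end{equation}
for all $f$ and $g$ in the lattice. The notion comes from convex geometry, where $f$ and $g$ are, for instance, the radial functions of two star bodies. Continuous valuations with suitable invariance were classified by Tsang \cite{Ts} on $L_p$ spaces and by Kone \cite{Ko} on Orlicz spaces. Tradacete and Villanueva \cite{TV} derived these classifications from one theorem that assumes no invariance. For finite measures it is due to Drewnowski and Orlicz \cite[Theorem 3.2]{DO69}. The terms in the statement are defined in Section \ref{s:prelim}.

\begin{theorem}\label{t:main}
Let $(\Omega,\Sigma,\mu)$ be a $\sigma$-finite measure space and $X$ an order continuous Banach lattice represented as a function space on it.
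\begin{enumerate}
\item[(a)] Each continuous valuation $V:X\to\mathbb R$ has the form
\begin{equation}\label{e:rep}
V(f)=\int_\Omega K(f(t),t)\,d\mu(t)\qquad(f\in X)
\end{equation}
for some strong Carath\'eodory function $K:\mathbb R\times\Omega\to\mathbb R$.
\item[(b)] If $K$ is a strong Carath\'eodory function and the integral in \eqref{e:rep} is finite for all $f\in X$, then \eqref{e:rep} defines a continuous function on $X$ satisfying \eqref{e:val}.
\end{enumerate}
\end{theorem}

The candidate for $K$ is easy to find: $K(\lambda,\cdot)$ should be the density of the measure $A\mapsto V(\lambda\chi_A)$. The difficulty is to choose these densities so that they depend continuously on $\lambda$ outside a single null set. We know of two general methods for doing so.

The first, due to Drewnowski and Orlicz \cite{DO68,DO69}, passes through the uniform continuity of $V$ on uniformly bounded sets. In the detailed account given for star bodies in \cite[Section 3]{TV2}, this takes seven lemmas, involving Egorov's theorem, uniform integrability and the Kadec--Pe\l czy\'nski decomposition. One then constructs $K$ and extends \eqref{e:rep} from simple functions by approximation. The recent paper \cite{ILTV} builds on the same method. In \cite{TV}, part (a) is quoted from \cite{DO69} for finite measures, and is extended by writing $V$ as a difference of positive valuations.

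The second method, used by Buttazzo and Dal Maso \cite{BD} and by Appell and Zabrejko \cite{AZ1,AZ2}, is regularization. One replaces the functional by Lipschitz inf-convolutions, represents each of them, and passes to the limit. The limit integrand is at first only semicontinuous, so a further argument is needed. See \cite[Section 3]{CP} for a recent account. Related representation results are due to Vrko\v c \cite{Vr}, Ponosov \cite{Po} and, for monotone functionals, Berton, Doldi and Maggis \cite{BDM}.

The proof in Section \ref{s:rep} needs neither uniform continuity of $V$ nor regularization. It also uses no decomposition of $V$, no measurable selection or projection theorem, and no approximation of \eqref{e:rep} by simple functions. Its key step, Lemma \ref{l:limit}, is a pointwise formula. For almost every $t$, the density of $A\mapsto V(f\chi_A)$ at $t$ is the limit of the densities of the rational constants $q$ as $q\to f(t)$. This follows in a few lines from the continuity of $V$ at $f$, and it does both remaining jobs. Applied to a function $f$ that points at a discontinuity, it shows that there are almost surely no discontinuities. Applied to an arbitrary $f$, it is \eqref{e:rep}.

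Several ingredients are borrowed. The densities, and the plan of extending the integrand from the rationals, come from \cite{DO68,DO69}; see also \cite[Proposition 2.2]{TV2}. So does the use of an upper limit as a measurable cluster point; see \cite[Lemma 3.5]{TV2}, which follows \cite[Lemma 2.3]{DO69}. Choosing at each point the first index with a given property is a standard device, familiar from measurable versions of the Bolzano--Weierstrass theorem \cite{CKV}. Part (b) is a form of the classical automatic continuity of superposition operators \cite{KZPS,AZ2}. In place of the uniform integrability argument of \cite{TV} we use a dominated subsequence and a pointwise near-maximizer, ideas for which we claim no novelty.

Section \ref{s:bounded}, which is independent of Section \ref{s:rep}, gives a short proof of the other theorem stated in the introduction of \cite{TV}.

\begin{theorem}\label{t:bounded}
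Let $E$ be a Banach lattice of measurable functions on a non-atomic $\sigma$-finite measure space, satisfying a lower $q$-estimate with $q<\infty$. If a valuation on $E$ is continuous at $0$, then it is bounded on norm-bounded sets.
\end{theorem}

\section{Preliminaries and notation}\label{s:prelim}

We fix a $\sigma$-finite measure space $(\Omega,\Sigma,\mu)$. A \emph{Banach lattice of measurable functions} is a linear subspace $X$ of $L_0(\mu)$ with a complete norm, such that $g\in X$ and $\|g\|\le\|f\|$ whenever $f\in X$, $g$ is measurable and $|g|\le|f|$ a.e. It is \emph{represented as a function space} if, in addition, it contains $\chi_A$ whenever $\mu(A)<\infty$. (The continuity of the inclusion in $L_0(\mu)$, also assumed in \cite{TV}, will not be needed.) We always work with measurable, everywhere finite representatives.

The lattice $X$ is \emph{order continuous} if $f_\alpha\downarrow0$ implies $\|f_\alpha\|\to0$. We use this only in the form
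\begin{equation}\label{e:oc}
\|f\chi_{B_n}\|\to0\quad\text{if $f\in X$ and the sets $B_n$ decrease to a null set.}
\end{equation}

As in \cite{TV}, a \emph{valuation} on $X$ is a map $V:X\to\mathbb R$ that satisfies \eqref{e:val} and is normalized by $V(0)=0$. The function in Theorem \ref{t:main}(b) has this normalization exactly when $\int K(0,t)\,d\mu(t)=0$. If $f,g\in X$ have disjoint supports, then $f\vee g=(f+g)\vee0$ and $f\wedge g=(f+g)\wedge0$. Applying \eqref{e:val} to the pairs $f,g$ and $f+g,0$ gives
\begin{equation}\label{e:add}
V(f+g)=V(f)+V(g).
\end{equation}

A function $K:\mathbb R\times\Omega\to\mathbb R$ is \emph{strong Carath\'eodory} if it is measurable in $t$ for each $\lambda$, and continuous in $\lambda$ for almost every $t$. Replacing $K$ by $0$ for $t$ in a null set, we may assume continuity for every $t$. Then $t\mapsto K(f(t),t)$ is measurable for each measurable $f$, since $f$ is a pointwise limit of simple functions. Finiteness of the integral in \eqref{e:rep} means that this function belongs to $L_1(\mu)$.

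Finally, we fix enumerations of $\mathbb Q$ and $\mathbb Q^2$, and the word \emph{first} refers to these, or to the usual order of $\mathbb N$. Given measurable sets $A_1,A_2,\dots$, the first $j$ with $t\in A_j$ is a measurable function of $t\in\bigcup_jA_j$, since its level sets are $A_j\setminus\bigcup_{i<j}A_i$. All our choices are of this kind.

\section{Integral representation of valuations}\label{s:rep}

\subsection{From the valuation to the integrand}

Let $X$ and $V$ be as in Theorem \ref{t:main}(a). In the next three lemmas we assume that the constant function $1$ belongs to $X$, so that $X$ contains all bounded measurable functions. A change of density will remove this assumption.

\begin{lemma}\label{l:density}
For each $f\in X$ there is $\Phi(f)\in L_1(\mu)$ such that
$$
V(f\chi_A)=\int_A\Phi(f)\,d\mu\qquad(A\in\Sigma).
$$
If $f=g$ on a set $B\in\Sigma$, then $\Phi(f)=\Phi(g)$ a.e.\ on $B$.
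\end{lemma}

\begin{proof}
The real-valued set function $A\mapsto V(f\chi_A)$ is additive by \eqref{e:add}. It is countably additive by \eqref{e:oc} and the continuity of $V$, and it vanishes on null sets. Let $\Phi(f)$ be its Radon--Nikodym derivative. If $f=g$ on $B$, then $\Phi(f)$ and $\Phi(g)$ have the same integral over every measurable subset of $B$.
\end{proof}

For each $q\in\mathbb Q$ we fix a representative $k(q,\cdot)$ of $\Phi(q)$, where $q$ is viewed as a constant function. In the limit below, the value $q=f(t)$ is allowed when it is rational.

\begin{lemma}\label{l:limit}
For each $f\in X$,
\begin{equation}\label{e:limit}
\lim_{\mathbb Q\ni q\to f(t)}k(q,t)=\Phi(f)(t)\quad\text{for almost every }t.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$. Let $A$ be the measurable set of points $t$ such that, for every $n$, some $q\in\mathbb Q$ satisfies
$$
|q-f(t)|<1/n\quad\text{and}\quad k(q,t)>\Phi(f)(t)+\varepsilon.
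$$
Let $g_n(t)$ be the first such $q$ for $t\in A$, and let $g_n=f$ off $A$. Since $|g_n-f|\le1/n$, we have $g_n\in X$ and $g_n\to f$ in norm. By Lemma \ref{l:density}, $\Phi(g_n)=k(q,\cdot)$ a.e.\ on each of the countably many sets $A\cap\{g_n=q\}$, and $\Phi(g_n)=\Phi(f)$ a.e.\ off $A$. Hence
$$
\varepsilon\mu(A)\le\int_\Omega\big(\Phi(g_n)-\Phi(f)\big)\,d\mu=V(g_n)-V(f)\longrightarrow0.
$$
So $A$ is null. Taking $\varepsilon=1,\frac12,\frac13,\dots$, we get $\limsup_{q\to f(t)}k(q,t)\le\Phi(f)(t)$ a.e. The same argument for $-V$ bounds the lower limit.
\end{proof}

\begin{lemma}\label{l:uniform}
For almost every $t$, the function $k(\cdot,t)$ is uniformly continuous on every bounded subset of $\mathbb Q$.
\end{lemma}

\begin{proof}
For $m\in\mathbb N$, let $B_m$ be the measurable set of points $t$ such that, for every $n$, some pair of rationals $p,q\in[-m,m]$ satisfies
$$
|p-q|<1/n\quad\text{and}\quad|k(p,t)-k(q,t)|>1/m.
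$$
The conclusion holds off $\bigcup_mB_m$, so it suffices to show that each $B_m$ is null. For $t\in B_m$ let $(p_n(t),q_n(t))$ be the first such pair, and put
$$
f=\limsup_n p_n\ \text{ on }B_m,\qquad f=0\ \text{ off }B_m.
$$
Then $f$ is bounded and measurable, so $f\in X$. For each $t\in B_m$ there is a subsequence along which $p_n(t)$, and hence $q_n(t)$, tends to $f(t)$, while $|k(p_n(t),t)-k(q_n(t),t)|>1/m$. Thus the limit relation in \eqref{e:limit} fails at every point of $B_m$, and $B_m$ is null by Lemma \ref{l:limit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(a)]
Suppose first that $1\in X$, and let $N=\bigcup_mB_m$ be the null set just found. For $t\notin N$ let $K(\cdot,t)$ be the continuous extension of $k(\cdot,t)$ to $\mathbb R$, and for $t\in N$ let $K(\cdot,t)=0$. If rationals $q_j$ tend to $\lambda$, then $K(\lambda,\cdot)=\lim_jk(q_j,\cdot)\chi_{\Omega\setminus N}$, so $K$ is strong Carath\'eodory. For $f\in X$, formula \eqref{e:limit} now reads
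$$
K(f(t),t)=\Phi(f)(t)\quad\text{a.e.}
$$
Integrating gives \eqref{e:rep}.

In general, cover $\Omega$ by sets $\Omega_n$ of finite measure. The function
$$
e=\sum_n\frac{2^{-n}\chi_{\Omega_n}}{1+\|\chi_{\Omega_n}\|}
$$
belongs to $X$ and is strictly positive. With the norm $\|ef\|$, the space $\{f:ef\in X\}$ is an order continuous Banach lattice of measurable functions containing $1$, and $f\mapsto V(ef)$ is a continuous valuation on it. If $K_0$ represents this valuation, then $K(\lambda,t)=K_0(\lambda/e(t),t)$ is strong Carath\'eodory and represents $V$.
\end{proof}

\subsection{From the integrand to the valuation}

\begin{proof}[Proof of Theorem \ref{t:main}(b)]
At each point, $(f\vee g)(t)$ and $(f\wedge g)(t)$ are the numbers $f(t)$ and $g(t)$ in some order. This gives \eqref{e:val}.

For continuity it suffices to show that $V(f_n)\to V(f)$ whenever $\|f_n-f\|\le2^{-n}$. The series $\sum_n|f_n-f|$ converges in $X$, and its sum $h$ dominates every partial sum. Hence, after a change on a null set, $f_n\to f$ and $|f_n|\le|f|+h$ everywhere. It follows that $K(f_n(t),t)\to K(f(t),t)$, and in particular
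$$
s(t)=\sup_n|K(f_n(t),t)|<\infty.
$$
Let $n(t)$ be the first $n$ with $|K(f_n(t),t)|\ge s(t)/2$, and put $g(t)=f_{n(t)}(t)$. This function is measurable and $|g|\le|f|+h$, so $g\in X$. Therefore $s\le2|K(g(\cdot),\cdot)|\in L_1(\mu)$, and dominated convergence gives $V(f_n)\to V(f)$.
\end{proof}

This completes the proof of Theorem \ref{t:main}. The decomposition into positive valuations, which \cite{TV} establishes on arbitrary Banach lattices and then uses to prove (a), becomes a consequence for the lattices considered here.

\begin{corollary}
Every continuous valuation on a lattice $X$ as in Theorem \ref{t:main} is a difference of two nonnegative continuous valuations.
\end{corollary}

\begin{proof}
The integrand constructed in (a) satisfies $K(0,t)=0$ a.e., since $\Phi(0)=0$. Apply (b) to $K\vee0$ and $(-K)\vee0$.
\end{proof}

\begin{remark}
Lemma \ref{l:uniform} needs \eqref{e:limit} for non-constant $f$. On $\Omega=[0,1]$, let $k(q,t)$ be $1$ for $q>t$ and $0$ otherwise. For each fixed $\lambda$, the limit as $q\to\lambda$ exists for almost every $t$, although every $k(\cdot,t)$ has a jump. The function $f(t)=t$ detects all these jumps at once.
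\end{remark}

\section{Boundedness on norm-bounded sets}\label{s:bounded}

A Banach lattice $E$ satisfies a \emph{lower $q$-estimate} with constant $M$ if
$$
\sum_i\|f_i\|^q\le M^q\Big\|\sum_if_i\Big\|^q
$$
for all finite disjoint families $(f_i)$. In that case every order bounded disjoint sequence tends to $0$ in norm, a property equivalent to order continuity \cite[Theorem 2.4.2]{MN}. So \eqref{e:oc} is available.

As in \cite{TV}, we cut $f$ into pieces of small norm and count them. There the pieces have a prescribed norm, and are found by proving that the measure algebra is connected. We use instead a minimal partition and the pairing argument familiar from bin packing.

\begin{proof}[Proof of Theorem \ref{t:bounded}]
Choose $\delta>0$ such that $|V(g)|\le1$ whenever $\|g\|\le\delta$. Fix $f\in E$, and call $A\in\Sigma$ \emph{small} if $\|f\chi_A\|\le\delta$.

Let $\nu$ be a finite measure with the same null sets as $\mu$. Every set of sufficiently small $\nu$-measure is small. Otherwise there would be sets $A_n$, not small, with $\nu(A_n)\le2^{-n}$, and the sets $B_n=\bigcup_{j\ge n}A_j$ would contradict \eqref{e:oc}. Since $\nu$ is non-atomic, $\Omega$ has a finite partition into small sets.

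Take such a partition with the least possible number $r$ of members. The union of two distinct members is not small, so pairing them off gives $\lfloor r/2\rfloor$ disjoint sets that are not small. The lower estimate yields $\lfloor r/2\rfloor\delta^q\le M^q\|f\|^q$. By \eqref{e:add},
$$
|V(f)|\le r\le1+2\big(M\|f\|/\delta\big)^q,
$$
which proves the theorem.
\end{proof}

\end{document}
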